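\documentclass[a4paper,pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\vec}[1]{\boldsymbol{#1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dsum}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}
\title{Exact spectral edge of the Bose polaron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the low-energy edge of the spectral function of a mobile impurity
in a Bose--Einstein condensate, keeping all diagrams of the two-channel model
with Bogoliubov bosons. The mass ratio and the detuning from the Feshbach
resonance are arbitrary. Matching upper and lower bounds on the Green's function
show that, for a long healing length $\xi$, the impurity enters through a single
length $a_*=(m/2\pi)\,\d E_0/\d n$, where $E_0(n)$ is the polaron energy in an
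ideal condensate of density $n$. In the ideal condensate the coherent attractive
polaron of T-matrix theory is replaced by an essential singularity: the weight
within $\Delta$ of the threshold is $\exp(-8\pi n^2a_*^4/m\Delta)$ to leading
exponential order. For weak boson--boson repulsion we obtain the universal
scaling function of the edge, the leading shift of the polaron energy, and the
bound $\ln Z\le-[4\sqrt2-o(1)]\,na_*^2\xi$ on the residue.
\end{abstract}
\maketitle

\section{Introduction}

An impurity in a Bose--Einstein condensate (BEC) gathers a cloud of bosons that
extends out to the healing length $\xi$. Rath and Schmidt~\cite{rath} calculated
the spectral function of this Bose polaron near a Feshbach resonance in T-matrix
approximations, including a selfconsistent one for the ideal BEC. They found a
coherent attractive branch and a metastable repulsive branch, and both have
since been observed~\cite{exp} (see~\cite{reviews} for reviews). In their
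results the attractive polaron has a finite residue $Z$ that hardly depends on
the boson--boson coupling $g$.

Later work indicates that this picture fails at the lowest energies. In
perturbation theory $1-Z$ grows in proportion to $\xi$~\cite{christensen}, and
variational calculations suggest that $Z\to0$ as
$g\to0$~\cite{shchadilova,yoshida}. An immobile potential scatterer in an ideal
BEC can be treated exactly and has $Z=0$~\cite{guenther,drescher}. For a mobile
impurity, Guenther \emph{et al.}~\cite{guenther} predicted $\ln Z\propto-\xi$
from a coherent-state ansatz. The closest rigorous work is that of
Polzer~\cite{polzer} on Fr\"ohlich-type models, in which a structureless
particle couples linearly to a field with dispersion $\omega$ and form factor
$\sqrt\alpha\,v$. Assuming that $|v|^2$ and $\d\omega/\d k^2$ are completely
monotone in $k^2$, he proved that $-\alpha^{-1}\ln Z\to\|v/\omega\|^2$ as
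$\alpha\to\infty$ in regular models, and that there is no ground state in the
infrared-divergent case. Such models do not contain resonant scattering, and the
assumption excludes the Bogoliubov form factor. We know of no exact result for
the spectral edge of a mobile, resonantly interacting impurity.

In this article we obtain one for the two-channel model of Ref.~\cite{rath}. We
use no variational restriction and no expansion in the impurity--boson coupling,
so that Efimov states and larger clusters are included. All of this
short-distance physics turns out to affect the shape of the edge only through the
density derivative of the ground-state energy. We state the results in
Section~\ref{sec:results} and prove them in Sections~\ref{sec:upper}
and~\ref{sec:lower}. The longer estimates are collected in the Appendices.

\section{The model}
\label{sec:model}

We consider an impurity of mass $M$ in a BEC of atoms of mass $m$ and density
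$n=\varphi^2>0$ at zero temperature, with $g\geq0$ and $\xi=(2mgn)^{-1/2}$. We
set $\hbar=1$ and write $\int_k=\int\d^3k/(2\pi)^3$. The free and Bogoliubov
dispersions and the coherence factors are
\begin{equation}
 \epsilon_k=\frac{k^2}{2m},\quad
 \omega_k=\sqrt{\epsilon_k(\epsilon_k+2gn)},\quad
 S_k=\frac{\epsilon_k}{\omega_k},\quad
 u_k\pm v_k=S_k^{\mp1/2}.
\end{equation}
The impurity is either an atom ($\sigma=0$, mass $M_0=M$) or part of a
closed-channel molecule ($\sigma=1$, mass $M_1=M+m$). Let $\sigma^\pm$ convert
between the two, so that $\sigma=\sigma^+\sigma^-$. For complex $z$ define
\begin{align}
 H(z)&=\frac{\vec p^2}{2M_\sigma}+\nu\sigma+\int_k\omega_kb_k^\dagger b_k
 -h\left\{\sigma^+[z+\Phi(\vec x)]+\text{h.c.}\right\},\label{eq:H}\\
 \Phi(\vec x)&=\int_k\chi_k\left(u_ke^{i\vec k\cdot\vec x}b_k
 -v_ke^{-i\vec k\cdot\vec x}b_k^\dagger\right).
\end{align}
The physical Hamiltonian is $H=H(\varphi)$. This is the two-channel Bogoliubov
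model of Appendix~A of Ref.~\cite{rath}, regularized by
$\chi_k^2=e^{-t_0\epsilon_k}$. The conversion coupling $h>0$, the cutoff $t_0>0$
and the detuning $\nu$ are arbitrary. With the reduced mass $m_r$, the scattering
length $a$ is given by $m_r/2\pi a=-\nu/h^2+\int_k2m_r\chi_k^2/k^2$. Thus $\nu$
sweeps the whole resonance.

Two elementary facts will be used repeatedly. First, if the operators $B_k$ act
only on the impurity, completing the square gives
\begin{equation}
 \int_k\left(\omega_kb_k^\dagger b_k+B_kb_k+B_k^\dagger b_k^\dagger\right)
 \geq-\int_k\frac{B_kB_k^\dagger}{\omega_k}.
 \label{eq:square}
\end{equation}
In Eq.~\eqref{eq:H},
$B_k=-h\chi_ke^{i\vec k\cdot\vec x}(u_k\sigma^+-v_k\sigma^-)$ has norm
$h\chi_ku_k$, and $u_k^2/\omega_k\le1/\epsilon_k$. Hence $H$ is bounded below,
and the modes with $k<K$ lower the energy by at most $h^2mK/\pi^2$. Second,
confining the impurity to a ball of radius $r$ raises the ground-state energy by
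at most $\pi^2/2Mr^2$. To see this, multiply any state by
$\vartheta(\vec x-\vec y)$, where $\vartheta$ is the normalized Dirichlet ground
state of the ball, and integrate the energy over $\vec y$.

Let $E$ be the bottom of the spectrum of $H$. For $g=0$, the bottom of the
spectrum of $H(z)$ depends only on $|z|$, and we call it $\cE(|z|)$. It is an
infimum of affine functions of $z$ and therefore concave. The ideal-gas polaron
energy $E_0(n)=\cE(\sqrt n)$ is thus differentiable at all but at most countably
many densities. We assume that $n$ is not one of these exceptions and define
\begin{equation}
 \lambda=-\tfrac12\cE'(\varphi),\qquad
 a_*=\frac{m}{2\pi}\frac{\d E_0}{\d n}=-\frac{m\lambda}{2\pi\sqrt n}.
\end{equation}
In Appendix~\ref{app:lambda} we show that $0<|a_*|<\infty$ for every detuning,
including unitarity, and that $a_*\simeq(m/m_r)\,a$ for $\nu\to+\infty$.

The spectral function $A(\Omega)$ of an atom injected at zero momentum
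determines the imaginary-time Green's function and the integrated weight,
\begin{equation}
 G(\tau)=\langle0|e^{-\tau H}|0\rangle
 =\int\frac{\d\Omega}{2\pi}A(\Omega)e^{-\Omega\tau},\qquad
 \cN(\Delta)=\int_{\Omega\le E+\Delta}\frac{\d\Omega}{2\pi}A(\Omega).
\end{equation}
Here $|0\rangle$ is the atom at rest in the Bogoliubov vacuum. The residue $Z$ is
the weight of the lowest point of this spectrum.

\section{Exact threshold behavior}
\label{sec:results}

Our main result is the following. \emph{Fix $n,m,M,h,\nu$ and $t_0$, and let
$\tau\to\infty$ with $g\tau$ bounded, where $g=0$ is allowed. Then}
\begin{equation}
 \ln G(\tau)=-E\tau-\Gamma_g(\tau)+o(\sqrt\tau),\qquad
 \Gamma_g(\tau)=\lambda^2\int_kS_k\frac{1-e^{-\omega_k\tau}}{\omega_k^2}.
 \label{eq:main}
\end{equation}
\emph{Moreover, as $g\to0$,}
\begin{equation}
 E=E_0+\frac{2\sqrt2\,\pi na_*^2}{m\xi}+o(1/\xi).
 \label{eq:shift}
\end{equation}
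The function $\Gamma_g$ is of order $\sqrt\tau$ in this limit. As shown in
Appendix~\ref{app:tauber}, Eq.~\eqref{eq:main} implies
\begin{equation}
 \ln\cN(\Delta)=\tau\Delta-\Gamma_g(\tau)+o(\sqrt\tau)
 \quad\text{at}\quad\Delta=\Gamma_g'(\tau).
 \label{eq:legendre}
\end{equation}

For the ideal BEC, $\Gamma_0=4na_*^2\sqrt{2\pi\tau/m}$, and therefore
\begin{equation}
 \cN(\Delta)=\exp\left\{-[1+o(1)]\frac{8\pi n^2a_*^4}{m\Delta}\right\},
 \qquad\Delta\to0.
 \label{eq:ideal}
\end{equation}
The spectrum starts at $E_0$, but there is no pole there, and the weight vanishes
faster than any power of $\Delta$. The coherent peak found at $g=0$ in
Ref.~\cite{rath} thus does not survive the summation of all diagrams. The
expression for $\Gamma_0$ agrees with the exact solution for an immobile
potential scatterer with $a<0$, for which $a_*=a$ [Eq.~(16) of
Ref.~\cite{drescher}].

For $g\to0$ at fixed $y>0$, we substitute $k=q/\xi$ and $\tau=2m\xi^2s$ and find
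the scaling law
\begin{align}
 \ln\cN\!\left(y\,\frac{na_*^2}{m\xi}\right)&=-na_*^2\xi\,[F(y)+o(1)],
 \label{eq:scaling}\\
 F(y)&=\max_{s>0}\left\{8\int_0^\infty\!\d q\;
 \frac{q\,\bigl(1-e^{-sq\sqrt{q^2+2}}\bigr)}{(q^2+2)^{3/2}}-2ys\right\}.
\end{align}
The function $F$ contains no parameter of the model. For large $y$ it behaves as
$8\pi/y$, in accordance with Eq.~\eqref{eq:ideal}, and $F(0^+)=4\sqrt2$. For
every fixed $y$ and large $\xi$ the window in Eq.~\eqref{eq:scaling} has nonzero
weight, so it contains the lowest point of the spectrum. Hence
\begin{equation}
 \limsup_{\xi\to\infty}\,\xi^{-1}\ln Z\leq-4\sqrt2\,na_*^2.
 \label{eq:Z}
\end{equation}

It is instructive to compare with earlier formulas at weak coupling and $M=m$,
where $a_*\simeq2a$. The right-hand side of Eq.~\eqref{eq:Z} is then
$-16\sqrt2\,na^2$. The ansatz of Ref.~\cite{guenther}, derived for a
single-channel potential, gives $-2\pi na^2$ in our definition of $\xi$.
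Exponentiating the second-order residue of Ref.~\cite{christensen} gives
$-(16\sqrt2/3)\,na^2$. Both values violate Eq.~\eqref{eq:Z}, so neither describes
the limit $\xi\to\infty$ of the present model.

The main reason is that both contain the recoil of a free impurity, which is
absent from $\Gamma_g$. The part of the cloud beyond a distance $\ell$ has an
energy of order $na_*^2/m\ell$. For large $\ell$ this exceeds the cost $1/Mr^2$
of holding the impurity in a region of size $r\ll\ell$, as in
self-localization~\cite{selfloc}. The soft modes therefore see a static source.
A recoil-free exponent also occurs in Ref.~\cite{polzer}, in the limit of
infinite bare coupling. Here the bare coupling is fixed, and the strength of the
source is the fully renormalized quantity $\lambda$.

\section{Upper bound on the Green's function}
\label{sec:upper}

From now on we write $\ell=\sqrt\tau$, so that $g\le C/\ell^2$. The letters $C$
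and $c$ denote positive constants independent of $\tau$ and $g$. We call a mode
soft if $k<k_c=\ell^{-6/7}$ and write $\int_<$ for the integral over soft modes.

Suppose that on the soft modes $\omega_k$ and $\chi_k$ are replaced by radial
functions with $\omega_k\le\omega_k'\le Ck_c^2$ and
$\chi_k'^2/\omega_k'\le\chi_k^2/\omega_k$. Define the density and phase
susceptibilities
\begin{equation}
 I=\int_<\frac{\chi_k'^2S_k}{\omega_k'},\qquad
 J=\int_<\frac{\chi_k'^2}{S_k\omega_k'},
\end{equation}
which obey $I\le J\le Ck_c$. In Appendix~\ref{app:soft} we prove that the
ground-state energy of the modified Hamiltonian is
\begin{equation}
 \mathcal F(I,J)+O(k_c^{4/3}),
 \label{eq:BO}
\end{equation}
where $\mathcal F$ is independent of $g$, is nonincreasing in both arguments, and
satisfies
\begin{equation}
 \mathcal F(I',J)-\mathcal F(I,J)=[\lambda^2+o(1)](I-I')
 \label{eq:slope}
\end{equation}
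uniformly for $0<I'<I$. Note that $k_c^{4/3}=o(1/\ell)$.

For $H$ itself, $J=\int_<\chi_k^2/\epsilon_k$ is independent of $g$, while
$I=\int_<\chi_k^2/(\epsilon_k+2gn)$. It follows that
\begin{equation}
 E-E_0=\lambda^2\int_k\chi_k^2
 \left(\frac1{\epsilon_k}-\frac{S_k}{\omega_k}\right)+o(1/\ell),
 \label{eq:shift2}
\end{equation}
since the modes above $k_c$ contribute only $O(g/k_c)$ to the integral. The
integral equals $m/(\sqrt2\pi\xi)+O(g)$. Choosing $\ell$ proportional to $\xi$
proves Eq.~\eqref{eq:shift}.

To bound $G$ we use an exponential weight, in the spirit of Agmon~\cite{agmon},
chosen to commute with the total momentum. Fix $0<\theta<1$. For soft modes and
$0\le t\le\tau$, let
\begin{equation}
 \alpha_k=1-\theta e^{-\omega_kt},\qquad
 \beta_k=1-\theta e^{-\omega_k(\tau-t)},\qquad
 f_k=\tfrac12\ln(\alpha_k/\beta_k),
\end{equation}
and set $D_t=\exp(-\int_<f_kb_k^\dagger b_k)$. The vector
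$\psi_t=D_te^{-tH}\psi_0$ obeys
$\dot\psi_t=-(D_tHD_t^{-1}+\int_<\dot f_kb_k^\dagger b_k)\psi_t$. Conjugation by
$D_t$ multiplies $b_k$ by $e^{f_k}$ and $b_k^\dagger$ by $e^{-f_k}$. The
Hermitian part $H_t$ of the generator is therefore the Hamiltonian~\eqref{eq:H}
with
\begin{equation}
 \omega_k'=\omega_k+\dot f_k=\frac{\omega_k}{2}
 \left(\frac1{\alpha_k}+\frac1{\beta_k}\right),\qquad
 \chi_k'=\chi_k\cosh f_k,\qquad
 \frac{\chi_k'^2}{\omega_k'}=\frac{\chi_k^2}{\omega_k}\,
 \frac{\alpha_k+\beta_k}{2}.
\end{equation}
The norm of $\psi_t$ decays at least at the rate $E_t=\inf\operatorname{spec}H_t$.
Since $D_t$ leaves the projector $\Pi$ on the boson vacuum unchanged,
\begin{equation}
 G(\tau)\le\|\Pi e^{-\tau H}\Pi\|\le\exp\left(-\int_0^\tau\d t\,E_t\right).
 \label{eq:agmon}
\end{equation}
The first inequality holds because $\Pi e^{-\tau H}\Pi$ is a continuous
$2\times2$ matrix function of $\vec p$, one of whose entries at $\vec p=0$ is
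$G$. The unboundedness of $D_t$ causes no difficulty. One may first restrict $H$
to at most $N$ bosons, which can only raise $E_t$, and then let $N\to\infty$.

The Hamiltonian $H_t$ satisfies the conditions for Eq.~\eqref{eq:BO}, and both of
its susceptibilities are smaller than those of $H$. Thus
\begin{equation}
 E_t\geq E+[\lambda^2-o(1)]\,\theta\int_<\frac{\chi_k^2S_k}{\omega_k}\,
 \frac{e^{-\omega_kt}+e^{-\omega_k(\tau-t)}}{2}-o(1/\ell).
\end{equation}
We integrate over $t$. Extending the momentum integral to all $k$ and dropping
$\chi_k^2$ changes the result by $O(1/k_c)=o(\ell)$. We obtain
$\ln G\le-E\tau-\theta\Gamma_g+o(\ell)$, and $\theta\to1$ gives the upper bound
in Eq.~\eqref{eq:main}.

\section{Lower bound on the Green's function}
\label{sec:lower}

We now use the expansion of $G(\tau)$ in powers of $h$, which converges
absolutely because all propagators are bounded. A diagram consists of three
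ingredients. The first is a sequence of up ($\sigma^+$) and down ($\sigma^-$)
vertices, each carrying a factor $h$. The second is a Brownian path $\vec x(t)$
with diffusion constant $1/2M_\sigma$, weighted by $\exp(-\nu\int\sigma\,\d t)$,
which starts at the origin and has a free endpoint. The third is a set of boson
lines that pair some of the vertices. Each unpaired vertex carries a factor
$\varphi$ and is called a condensate vertex. A line spanning a time $t>0$ and a
distance $\vec x$ carries
\begin{equation}
 W(t,\vec x)=\int_k\chi_k^2e^{i\vec k\cdot\vec x-\omega_kt}\times
 \begin{cases}
 u_k^2&\text{down, then up},\\
 v_k^2&\text{up, then down},\\
 -u_kv_k&\text{two vertices of equal type}.
 \end{cases}
 \label{eq:lines}
\end{equation}

\subsection{Ideal condensate}
\label{sec:ideal}

For $g=0$ only the first kind of line occurs. It is a Gaussian in $\vec x$ with
\begin{equation}
 0<W(t,\vec x)\le w(t)=\left[\frac{m}{2\pi(t+t_0)}\right]^{3/2},
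\end{equation}
so all diagrams are positive. Let $\dsum{\cdots}$ denote the sum over ideal-gas
diagrams on $[0,\tau]$, multiplied by $e^{E_0\tau}$. Put $r=\ell^{3/4}$, and call
a diagram confined if $|\vec x(t)|\le3r$ throughout. We will show that
\begin{equation}
 \dsum{1_{\text{confined}}}\geq\exp[-\Gamma_0(\tau)-o(\ell)],
 \label{eq:confined}
\end{equation}
which implies the lower bound in Eq.~\eqref{eq:main} for $g=0$. As in
Ref.~\cite{polzer}, we interpret a vacuum amplitude as the probability that no
line crosses a given time. Confinement to a slowly growing region is also a
familiar device in trapping problems~\cite{bray}.

Let $H'(z)$ be obtained from $H(z)$ by confining the impurity to a ball of radius
$r$ and placing the excited bosons in a harmonic trap. Then
$H'(z)\ge\cE(|z|)$. For a sufficiently weak trap, the ground-state energy of
$H'=H'(\varphi)$ obeys $E'\le E_0+C/r^2$. By the Feynman--Kac formula the trapped
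lines are positive and no larger than $W$. Let $|\Xi\rangle$ be the atom with
wave function $\vartheta$ in the boson vacuum. The spectrum of $H'$ is discrete.
In position space $e^{-tH'}$ has a nonnegative kernel, so there is a nonnegative
ground state. Also $e^{-tH'}|\Xi\rangle$ is strictly positive, because condensate
vertices allow any number of bosons to be emitted. Hence $|\Xi\rangle$ has a
projection of squared norm $c_0>0$ on the ground-state space. We call the
normalized projection $|\Psi\rangle$.

The diagrams for $\langle\Xi|e^{-L\tau H'}|\Xi\rangle$, with $L$ an integer,
define after normalization a probability measure with expectation $\mathbb E$.
Call a line cut if it spans a multiple of $\tau$. With $K=\Pi e^{-\tau H'}\Pi$,
\begin{equation}
 \text{Prob(no cut line)}
 =\frac{\langle\Xi|K^L|\Xi\rangle}{\langle\Xi|e^{-L\tau H'}|\Xi\rangle}
 \le c_0^{-1}\left(\|K\|e^{E'\tau}\right)^L.
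 \label{eq:nocut}
\end{equation}
To bound this probability from below, erase all cut lines of a diagram and turn
their ends into condensate vertices. Let $\gamma(s,t)=w(t-s)$ if the interval
$(s,t)$ contains a multiple of $\tau$, and $\gamma=0$ otherwise. Define
\begin{equation}
 X=\frac1n\sum_{i,j}\gamma(s_i,t_j),
\end{equation}
where $s_i$ and $t_j$ are the times of the down and up condensate vertices of the
erased diagram. The total weight of all diagrams that give the same erased
diagram exceeds the weight of the latter by a factor of at most
$\prod_{i,j}[1+\gamma(s_i,t_j)/n]\le e^X$. Jensen's inequality then gives
\begin{equation}
 \text{Prob(no cut line)}\geq\mathbb E\,e^{-X}\geq e^{-\mathbb EX}.
 \label{eq:jensen}
\end{equation}

The joint density of $l$ condensate vertices of given types is $(h\varphi)^l$
times a correlation function of the operators $\sigma^\pm$. It is at most
$(h\varphi)^l/c_0$ for all $L$. Far from both ends of the time interval it tends
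to its value in the state $\Psi$, which is at most $(h\varphi)^l$. By dominated
convergence we may use these ground-state values to evaluate
$\lim_{L\to\infty}\mathbb EX/L$.

The pairs $i,j$ that were condensate vertices before the erasure contribute
\begin{equation}
 h^2\int_0^\infty\!\d t\,\min(t,\tau)\,w(t)\,\mathcal C(t),\qquad
 \mathcal C(t)=\langle\Psi|\sigma^+e^{-t(H'-E')}\sigma^-|\Psi\rangle.
 \label{eq:lead}
\end{equation}
In all other pairs, $i$ or $j$ was an end of a cut line. A marked cut line may be
replaced by two marked condensate vertices at the price of a factor of at most
$\gamma/n$. Put $\gamma_\downarrow(s)=\int\d t\,\gamma(s,t)$ and
$\gamma_\uparrow(t)=\int\d s\,\gamma(s,t)$. The remaining pairs then contribute
at most a constant times
\begin{equation}
 \int\gamma_\downarrow^2+\int\gamma_\uparrow^2
 +\iint\gamma_\downarrow(s)\gamma(s,t)\gamma_\uparrow(t)+\iint\gamma^2 .
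\end{equation}
The four terms correspond to a cut line ending at $i$ only, one ending at $j$
only, two different cut lines, and a single line joining $i$ to $j$. Both
$\gamma_\downarrow$ and $\gamma_\uparrow$ are bounded by $C(1+d)^{-1/2}$, where
$d$ is the distance to the nearest multiple of $\tau$. These terms are therefore
$O(\ln\tau)$ per period.

It remains to relate $\mathcal C(t)$ to $\lambda$. Fix a small $\delta>0$, take
$r$ so large that $E'\le E_0+\delta^2$, and let $P$ be the spectral projector of
$H'$ on $[E',E'+\delta^2]$. For any normalized state in the range of $P$ and any
complex $z$ with $|z|=\delta$,
\begin{equation}
 E_0-2\lambda\Re z+o(\delta)=\cE(|\varphi+z|)\le\langle H'(\varphi+z)\rangle
 \le E_0+2\delta^2-2\Re\left(z\langle h\sigma^+\rangle\right).
\end{equation}
The phase of $z$ is arbitrary, so $|\langle h\sigma^+\rangle-\lambda|$ tends to
zero with $\delta$, uniformly over such states. The norm of an operator is at
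most twice the largest modulus of its expectation values. Given $\eta>0$, we thus
have $\|Ph\sigma^-\Psi\|\le\lambda+\eta$ for small $\delta$, and
\begin{equation}
 h^2\mathcal C(t)\le(\lambda+\eta)^2+h^2e^{-\delta^2t}.
\end{equation}
The last term adds $O(1/\delta)$ to Eq.~\eqref{eq:lead}. Furthermore,
$\int\d t\min(t,\tau)w(t)=\int_k\chi_k^2(1-e^{-\epsilon_k\tau})/\epsilon_k^2
\le\Gamma_0/\lambda^2$. We combine Eqs.~\eqref{eq:nocut} and~\eqref{eq:jensen},
let $L\to\infty$, and use $\tau/r^2=o(\ell)$. Since $\eta$ is arbitrary,
\begin{equation}
 \ln\|K\|\geq-E_0\tau-\Gamma_0(\tau)-o(\ell).
\end{equation}

Finally, $K$ has a symmetric nonnegative kernel, so its norm is at most the
supremum of its row sums. This is at most the total weight of untrapped diagrams
that stay within $2r$ of their starting point and have arbitrary initial and
final $\sigma$. We apply this with $\tau-2$ in place of $\tau$. At each end we
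attach a unit time interval in which the path moves by less than $r/2$ and which
contains one condensate vertex if this is needed to reach $\sigma=0$. This costs
only a constant factor and proves Eq.~\eqref{eq:confined}.

\subsection{Interacting condensate}
\label{sec:interacting}

For $g>0$ the diagrams have no definite sign. We write each line~\eqref{eq:lines}
as its ideal-gas value plus a correction $\delta W$ and sum over the corrections
first. This gives the exact identity
\begin{equation}
 e^{E_0\tau}G(\tau)=\dsum{Y[\delta W]},\qquad
 Y[Q]=\sum_{\text{partial pairings}}\ \prod_{\text{pairs }ij}\frac{Q_{ij}}{n},
 \label{eq:Y}
\end{equation}
where the pairings are those of the condensate vertices of an ideal-gas diagram,
including the empty pairing. We show that $Y[\delta W]$ is positive outside a set
of negligible weight, and then evaluate it on typical confined diagrams.

We use the following facts from Appendix~\ref{app:signed}. For all types of line,
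\begin{equation}
 |\delta W(t,\vec x)|\le Q_0(t)=\frac{C}{\tau\sqrt{1+|t|}},\qquad
 |\partial_t\delta W(t,0)|\le\frac{CQ_0(t)}{|t|},\qquad
 |\delta W(t,\vec x)-\delta W(t,0)|\le\frac{Cx^2Q_0(t)}{|t|}.
 \label{eq:dW}
\end{equation}
In particular $\iint Q_0\le C\ell$, where double integrals now run over
$[0,\tau]^2$. If $Q$ is real and symmetric and
$\kappa=\max_i\sum_j|Q_{ij}|/n\le1/4$, then $Y[Q]>0$ and
\begin{equation}
 \Bigl|\ln Y[Q]-\sum_{i<j}Q_{ij}/n\Bigr|\le C\kappa\sum_{i<j}|Q_{ij}|/n.
 \label{eq:dimer}
\end{equation}
For nonnegative functions $Q(s,t)$ and $f(t)$,
\begin{equation}
 \dsum{Y[Q]\textstyle\prod_i[1+f(t_i)]}\le
 \exp\left\{2h\varphi\int f+2h^2\iint[1+f(s)]\,Q(s,t)\,[1+f(t)]\right\},
 \label{eq:moment}
\end{equation}
where the product runs over the condensate vertices.

Now fix $\eta>0$ and two large numbers $A$ and $B$, to be chosen below. We
discard three classes of diagrams.

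(i) Cover $[0,\tau]$ by consecutive windows of length $T=\tau^{3/4}$. Call a
diagram regular if each window contains at most $(4h\varphi+2)T$ condensate
vertices. Equation~\eqref{eq:moment}, with $f=e-1$ on one window and $f=0$
elsewhere, gives
\begin{equation}
 \dsum{Y[Q_0]\,1_{\text{irregular}}}\le2\tau^{1/4}e^{-2T+C\ell}\le e^{-T}
 \label{eq:irregular}
\end{equation}
for large $\tau$. Note that $Y[Q_0]$ bounds both $|Y[\delta W]|$ and $1$. On a
regular diagram, summing $Q_0$ window by window shows that
$\kappa\le C\tau^{-1/4}$. Hence Eq.~\eqref{eq:dimer} applies and
$Y[\delta W]>0$.

(ii) Divide $[0,\tau]$ into $B$ equal blocks, and let $N_+$ be the number of up
condensate vertices in one of them. Inserting $e^{\theta N_+}$ replaces
$\varphi\sigma^+$ by $e^\theta\varphi\sigma^+$ in that block. The Hermitian part
of the resulting generator is the ideal-gas Hamiltonian with
$z=\varphi(1+e^\theta)/2$. For small $\theta$ of either sign we thus have
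$\dsum{e^{\theta N_+}}\le\exp\{[\lambda\varphi\theta+o(\theta)]\tau/B\}$. The
same holds for down vertices. By Chebyshev's inequality, the diagrams in which
any of these $2B$ numbers differs from $\lambda\varphi\tau/B$ by more than
$\eta\tau/B$ have weight at most $e^{-c\tau}$, with $c$ depending on $\eta$ and
$B$.

(iii) For each type of line, let $\overline W(s,t)$ be the average of
$\delta W(t-s,0)$ over the pair of blocks containing $s$ and $t$. If these blocks
are equal or adjacent, set $\overline W=0$ instead. Let $R(s,t)$ be the maximum
of $|\delta W(t-s,\vec x)-\overline W(s,t)|$ over all types and all $x\le6r$.
Since $r^2\ll\tau/B$, Eq.~\eqref{eq:dW} gives $R\le CQ_0$ and
\begin{equation}
 \iint R\le C\int_0^{2\tau/B}\frac{\d t}{\sqrt t}
 +\frac{C\tau}{B}\int_{\tau/B}^\infty\frac{\d t}{t^{3/2}}
 \le\frac{C\ell}{\sqrt B}.
\end{equation}
For regular diagrams and large $\tau$, Eq.~\eqref{eq:dimer} yields
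$Y[AR]\ge\exp(A\sum_{i<j}R_{ij}/2n)$. By Eq.~\eqref{eq:moment}, the regular
diagrams with $\sum_{i<j}R_{ij}/n>\eta\ell$ therefore have weight at most
$\exp[-A\ell(\eta/2-C/\sqrt B)]$. We choose $B$ so that $C/\sqrt B\le\eta/4$, and
$A$ so that $A\eta\ell/4\ge2\Gamma_0(\tau)$.

By Eq.~\eqref{eq:confined}, the three classes have negligible weight compared
with the confined diagrams. The confined diagrams that remain still have weight
at least $\exp[-\Gamma_0-o(\ell)]$. On them we may replace $\delta W$ by
$\overline W$ using (iii), and the vertices by a uniform density
$\lambda\varphi$ of each type using (ii). Each step changes
$\sum_{i<j}\delta W_{ij}/n$ by $O(\eta\ell)$. The error in Eq.~\eqref{eq:dimer}
is $o(\ell)$, because $\sum_{i<j}|\delta W_{ij}|\le C\ell$. The four combinations
of vertex types add up to $u_k^2+v_k^2-2u_kv_k=S_k$. Therefore
\begin{align}
 \ln Y[\delta W]&=\frac{\lambda^2}{2}\iint\d s\,\d t\int_k\chi_k^2
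 \left(S_ke^{-\omega_k|t-s|}-e^{-\epsilon_k|t-s|}\right)+O(\eta\ell)\nonumber\\
 &=-(E-E_0)\tau-\Gamma_g(\tau)+\Gamma_0(\tau)+O(\eta\ell).
\end{align}
In the second line we used Eq.~\eqref{eq:shift2} and
$\frac12\iint e^{-\omega|t-s|}=\tau/\omega-(1-e^{-\omega\tau})/\omega^2$.

All other regular diagrams contribute positively to Eq.~\eqref{eq:Y}. The
irregular ones subtract at most $e^{-T}$, which is negligible because
$T\gg\ell$. Thus $\ln G\ge-E\tau-\Gamma_g-O(\eta\ell)$. Since $\eta$ is
arbitrary, this completes the proof of Eq.~\eqref{eq:main}.

\section{Conclusion and Outlook}

We have obtained the leading exponential behavior of the Bose polaron's spectral
edge in an ideal or nearly ideal BEC, for any mass ratio and across the whole
Feshbach resonance. The mass, the detuning, the resonance width and the cutoff
affect its shape only through $a_*$. Equations~\eqref{eq:shift}
and~\eqref{eq:scaling} thus connect the line shape, the dependence of the energy
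on $g$, and its dependence on $n$ without adjustable parameters. They can serve
as benchmarks for approximate theories and Monte-Carlo calculations.

The results have several limits. They are asymptotic at fixed $h$ and $t_0$, and
we have not estimated how fast the limit is approached. They do not provide
$E_0(n)$ itself, and they say nothing about the repulsive branch. For $g>0$ we
have matching bounds on the weight in every window of width proportional to
$1/\xi$, but only an upper bound on $Z$. We expect Eq.~\eqref{eq:Z} to be an
equality but have not proved it. At a density where $E_0$ has a kink, if there is
one, Section~\ref{sec:upper} still applies with the left derivative, so the ideal
BEC has no threshold pole at any density. Finally, the bosons are treated in the
Bogoliubov approximation, as in Ref.~\cite{rath}. It would be interesting to
extend the proof to the full quartic interaction.

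\appendix

\section{Properties of the effective coupling}
\label{app:lambda}

In this Appendix $g=0$. Since $\|z\sigma^++z^*\sigma^-\|=|z|$, we have
$\lambda\le h/2$. To show that $\lambda>0$, note that $H(0)$ conserves the number
of bosons plus $\sigma$. Take a normalized state $\psi$ in one such sector, with
energy arbitrarily close to $\cE(0)$. The state $\psi'=(\sigma^++\sigma^-)\psi$
is normalized and lies in the two neighboring sectors. By Eq.~\eqref{eq:square}
the kinetic energies in $\psi$ are bounded, so the energy of $\psi'$ is at most
$\cE(0)+C$. In the state $\psi+s\psi'$, the expectation value of
$H(\varphi)-\cE(0)$ is at most $Cs^2-2h\varphi s+o(1)$. This is negative for
small $s>0$. Concavity now gives $2\lambda\ge[\cE(0)-\cE(\varphi)]/\varphi>0$,
and the same bound holds for the left derivative.

For the weak-coupling limit, let $\mu(\nu)=\frac12(\nu-\sqrt{\nu^2+4h^2z^2})$
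with $z$ real. Equation~\eqref{eq:square} and a trial state without bosons give
\begin{equation}
 \mu\Bigl(\nu-h^2\!\int_k\chi_k^2/\epsilon_k\Bigr)\le\cE(z)\le\mu(\nu).
\end{equation}
Thus $\nu\cE(z)\to-h^2z^2$ as $\nu\to+\infty$. By concavity the derivatives
converge as well, so that $\d E_0/\d n\simeq-h^2/\nu\simeq2\pi a/m_r$.

\section{Elimination of the soft modes}
\label{app:soft}

Here we prove Eqs.~\eqref{eq:BO} and~\eqref{eq:slope}. Localizing the particle
and treating the field classically follows the strategy of Lieb and
Thomas~\cite{liebthomas}. Let $H_>(z)$ be the Hamiltonian with the soft modes
deleted, and let $U(z)$ be its ground-state energy at $g=0$. The function $U$ is
concave and has Lipschitz constant $h$. By Eq.~\eqref{eq:square},
$0\le U(z)-\cE(|z|)\le Ck_c$. We define
\begin{equation}
 \mathcal F(I,J)=\min_{z_1,z_2\in\mathbb R}
 \left[U(\varphi+z_1+iz_2)+\frac{z_1^2}{I}+\frac{z_2^2}{J}\right].
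 \label{eq:F}
\end{equation}
The Lipschitz bound shows that $|z_1|$, $|z_2|$ and $z_1^2/I+z_2^2/J$ are all
$O(k_c)$ at a minimum.

\subsection{Dependence of the hard modes on $g$}

Let $H_>^0$ be $H_>$ at $g=0$, and let
$T_K=\int_{k_c<k<K}\epsilon_kb_k^\dagger b_k$. Applying Eq.~\eqref{eq:square} to
these modes gives $H_>^0-T_K/2\ge U-CK$. The number of hard bosons therefore
obeys
\begin{equation}
 N_>=\int_{k_c}^\infty\d K\,\frac{4m}{K^3}\,T_K
 \le\frac{C}{k_c^2}(H_>^0-U)+\frac{C}{k_c}.
\end{equation}
We have $0\le\omega_k-\epsilon_k\le gn$ and $u_k-1\le v_k\le gn/2\epsilon_k$.
Using Eq.~\eqref{eq:square} with $gn$ in place of $\omega_k$, we find
$\pm(H_>-H_>^0)\le2gnN_>+Cg/k_c$. Since $g/k_c^2\to0$, the ground-state energy of
$H_>(z)$ is $U(z)+O(g/k_c)$, uniformly in $z$. This error is $O(k_c^{4/3})$.

\subsection{Bounds on the energy}

Let $H_<=\int_<\omega_k'b_k^\dagger b_k$, and let $\Phi_<$ be the soft part of
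the modified field. We confine the impurity to a ball of radius
$r_c=k_c^{-2/3}$ around the origin, which changes the energy by $O(k_c^{4/3})$.

For an upper bound, let $z=z_1+iz_2$ minimize Eq.~\eqref{eq:F}. Take a confined
approximate ground state of $H_>(\varphi+z)$, multiplied by the coherent state
with
\begin{equation}
 \langle b_k\rangle=\frac{\chi_k'}{\omega_k'}
 \left(\frac{z_1\sqrt{S_k}}{I}+\frac{iz_2}{\sqrt{S_k}\,J}\right).
\end{equation}
If this is not square integrable, we cut it off at small $k$ and remove the
cutoff afterwards. Then $\langle H_<\rangle=z_1^2/I+z_2^2/J$, and in the ball
$\langle\Phi_<(\vec x)\rangle=z+O(|z|k_c^2r_c^2)$. The energy is therefore at
most $\mathcal F+O(k_c^{4/3})$.

For a lower bound, we replace $\Phi_<(\vec x)$ by $\Phi_<=\Phi_<(0)$. The
difference is controlled by Eq.~\eqref{eq:square}, using a fraction
$\mu=k_cr_c=k_c^{1/3}$ of $H_<$. The cost is at most
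$h^2(k_cr_c)^2J/\mu=O(k_c^{4/3})$. We are left with
$H_>(\varphi+\Phi_<)+(1-\mu)H_<$.

The Hermitian quadratures $\Re\Phi_<$ and $\Im\Phi_<$ do not commute. As in a
joint measurement~\cite{arthurs}, we add a copy $\tilde\Phi_<$ acting on an
auxiliary Fock space. The operator $\hat z=\Phi_<+\tilde\Phi_<^\dagger$ commutes
with its adjoint, with the impurity, and with the hard modes. By the spectral
theorem,
\begin{equation}
 H_>(\varphi+\hat z)+(1-\mu)\left[\frac{(\Re\hat z)^2}{I}
 +\frac{(\Im\hat z)^2}{J}\right]
 \geq\mathcal F\Bigl(\frac{I}{1-\mu},\frac{J}{1-\mu}\Bigr)-O(k_c^{4/3})
 \geq\mathcal F(I,J)-O(k_c^{4/3}).
\end{equation}
Averaging over the auxiliary vacuum replaces $\hat z$ by $\Phi_<$. It also adds
zero-point terms, which are at most $\frac12\max\omega'=O(k_c^2)$. It thus
suffices to show that
\begin{equation}
 \frac{(\Re\Phi_<)^2}{I}+\frac{(\Im\Phi_<)^2}{J}\le H_<+\max\omega'.
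 \label{eq:quad}
\end{equation}
The real functions $\chi'\sqrt{S/I\omega'}$ and $\chi'/\sqrt{SJ\omega'}$ have
unit norm. Choose real orthonormal functions $e_1,e_2$ whose span contains both,
and set $d_i=\int_<\sqrt{\omega_k'}\,e_i(k)b_k$. Then
$\sum_id_i^\dagger d_i\le H_<$ and $[d_i,d_i^\dagger]\le\max\omega'$. The
operator $\Re\Phi_</\sqrt I$ is a linear combination of the $\Re d_i$ whose
coefficients form a unit vector. Its square is therefore at most
$\sum_i(\Re d_i)^2$. The same argument applies to the imaginary parts. Since
$(\Re d)^2+(\Im d)^2=d^\dagger d+\frac12[d,d^\dagger]$, Eq.~\eqref{eq:quad}
follows. This proves Eq.~\eqref{eq:BO}.

\subsection{Dependence on the susceptibility}

The concave functions $U$ converge uniformly to $\cE(|z|)$. Within $O(k_c)$ of
$\varphi$, their slopes in the real direction therefore lie between $-2\lambda_+$
and $-2\lambda_-$, where $\lambda_\pm=\lambda\pm o(1)$. Let $d=I-I'>0$.

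If $(z_1,z_2)$ is a minimizer for $I'$, use $(z_1+\lambda_-d,z_2)$ as a trial
point for $I$. The Cauchy--Schwarz inequality gives
$(z_1+\lambda_-d)^2/I\le z_1^2/I'+\lambda_-^2d$, and hence
$\mathcal F(I,J)\le\mathcal F(I',J)-\lambda_-^2d$. If $(z_1,z_2)$ is a minimizer
for $I$, use $(z_1I'/I,z_2)$ as a trial point for $I'$. This gives
\begin{equation}
 \mathcal F(I',J)-\mathcal F(I,J)\le
 d\left(2\lambda_+\frac{|z_1|}{I}-\frac{z_1^2}{I^2}\right)\le\lambda_+^2d,
\end{equation}
and Eq.~\eqref{eq:slope} follows. The first of the two inequalities is the only
one needed for the upper bound on $G$, and it involves only the left derivative
of $\cE$.

\section{Estimates for the signed pairings}
\label{app:signed}

We have $v_k^2\le u_kv_k=gn/2\omega_k\le gn/2\epsilon_k$ and
$0\le e^{-\epsilon_kt}-e^{-\omega_kt}\le gnt\,e^{-\epsilon_kt}$. For each type of
line, the momentum integrand of $\delta W$ is thus bounded by
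$gn\chi_k^2(t+1/2\epsilon_k)e^{-\epsilon_kt}$. Its time derivative is bounded by
$2gn\chi_k^2(1+\epsilon_kt)e^{-\epsilon_kt}$. Gaussian integration, together with
$|1-\cos\vec k\cdot\vec x|\le k^2x^2/2$ and $g\le C/\tau$, gives
Eq.~\eqref{eq:dW}.

Equation~\eqref{eq:dimer} follows from the monomer--dimer recursion of Heilmann
and Lieb~\cite{heilmann}. For a set $V$ of vertices and $i\in V$,
\begin{equation}
 \frac{Y_V}{Y_{V\setminus\{i\}}}=1+\sum_{j\in V\setminus\{i\}}\frac{Q_{ij}}{n}\,
 \frac{Y_{V\setminus\{i,j\}}}{Y_{V\setminus\{i\}}}.
\end{equation}
By induction on $|V|$, every ratio of the form on the left lies in
$[1-2\kappa,1+2\kappa]$ when $\kappa\le1/4$. Its logarithm is then
$\sum_jQ_{ij}/n+O(\kappa\sum_j|Q_{ij}|/n)$. Removing the vertices one at a time
and adding the logarithms gives the claim.

For Eq.~\eqref{eq:moment}, note that the joint density of $l$ condensate vertices
of given types under $\dsum{\cdots}$ is $(h\varphi)^l$ times a matrix element of
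a product of the contractions $\sigma^\pm$ and $e^{-t(H-E_0)}$, taken at $g=0$.
Summed over types, it is at most $(2h\varphi)^l$. Expand the left-hand side of
Eq.~\eqref{eq:moment} into terms with $p$ marked pairs and $q$ further vertices
carrying a factor $f$. These terms add up to at most
\begin{equation}
 \frac{(2h\varphi)^{2p+q}}{2^pp!\,q!}
 \left[\frac1n\iint(1+f)\,Q\,(1+f)\right]^p\left[\int f\right]^q .
\end{equation}
Summing over $p$ and $q$ gives the stated exponential.

\section{From imaginary time to spectral weight}
\label{app:tauber}

We derive Eq.~\eqref{eq:legendre} by the usual tilting argument of
large-deviation theory~\cite{dembo}. For bounded $g\tau$, the quantities
$\Gamma_g$, $\tau\Gamma_g'$ and $-\tau^2\Gamma_g''$ all lie between positive
multiples of $\ell$. The upper bound follows from
$\cN(\Delta)\le e^{(E+\Delta)\tau}G(\tau)$.

For the lower bound, let $\tau_i=(1+i\eta)\tau$ and $\Delta_i=\Gamma_g'(\tau_i)$
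for $i=0,1,2$. Consider the probability measure proportional to
$e^{-\tau_1\Delta'}\d\cN(\Delta')$. By Chebyshev's inequality and
Eq.~\eqref{eq:main}, the two tails $\Delta'>\Delta_0$ and $\Delta'<\Delta_2$ have
probabilities at most
\begin{equation}
 \exp\left[\Gamma_g(\tau_1)-\Gamma_g(\tau_i)-(\tau_1-\tau_i)\Delta_i
 +o(\ell)\right]\le e^{-c\eta^2\ell},
\end{equation}
with $i=0$ and $i=2$, respectively. The interval $[\Delta_2,\Delta_0]$ therefore
carries at least half of the probability, and
\begin{equation}
 \cN(\Delta_0)\ge\tfrac12\,e^{\tau_1\Delta_2+E\tau_1}G(\tau_1)
 =\exp[\tau\Delta_0-\Gamma_g(\tau)-O(\eta\ell)].
\end{equation}
Letting $\eta\to0$ proves Eq.~\eqref{eq:legendre}.

\end{document}
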